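\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The optimal decay rate of Bergman kernels]{The optimal rate of exponential decay of Bergman kernels on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Dall'Ara and Son proved a pointwise bound $e^{-\gamma d(p,q)}$, for every $\gamma<\sqrt2\,b$, for Bergman kernels on complete Hermitian manifolds with Ricci curvature bounded from below, when the complex Laplacian on $(0,1)$-forms is at least $b^2$. We prove the bound with $\gamma=\sqrt2\,b$, under weaker hypotheses, and show that it is attained up to a constant on a K\"ahler manifold of bounded curvature. We also remove the torsion term from their curvature criterion. The main ingredient is an $L^2$ inequality with best constant, valid on every Hermitian manifold.

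On $\CC^n$, the exponent $\sqrt2\,b$ is again optimal under a lower bound on the complex Hessian of the weight. It improves strictly once an upper bound is fixed as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier work}
Let $(M,h)$ be a connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega_h=ih_{j\bar k}\,dz^j\wedge d\bar z^k$. Distance $d$, open balls $B(p,R)$ and volume $\vol$ refer to $g=2\Re h$, and $\vol(p,R)=\vol(B(p,R))$. Given a smooth positive measure $\mu=e^{-2\psi}\vol$, let $A^2(M,\mu)$ be the space of holomorphic functions in $L^2(M,\mu)$. Let $P_\mu$ be the orthogonal projection onto it, and let $K_\mu$ be the Bergman kernel, that is, the integral kernel of $P_\mu$. We look for the best exponent $\gamma$ in
\begin{equation}\label{decay}
|K_\mu(p,q)|\,e^{-\psi(p)-\psi(q)}\le C\,\frac{e^{-\gamma d(p,q)}}{\sqrt{\vol(p,1)\vol(q,1)}}\qquad(p,q\in M).
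\end{equation}

If $\mu$ has density $e^{-2\varphi}$ in holomorphic coordinates, its \emph{curvature form} is $F^\mu=i\partial\dbar\varphi$. Equivalently, $F^\mu=i\partial\dbar\psi+\frac12\Theta_h$, where $\Theta_h$ is the Chern--Ricci form. We write $T$ for the torsion of the Chern connection and $\theta=T^k_{jk}dz^j+\overline{T^k_{jk}}\,d\bar z^j$ for its trace. The complex Laplacian on $(0,1)$-forms is denoted by $\Box_{h,\mu}$. The following results are known.

\begin{enumerate}
\item On $\CC^n$, estimates of type \eqref{decay} with some positive exponent, for metrics adapted to the weight, are due to Christ \cite{C91}, Delin \cite{Del}, Lindholm \cite{Lin}, Marzo and Ortega-Cerd\`a \cite{MO}, and Dall'Ara \cite{Dal}. Liu, Wang and Zeng \cite{LWZ} recently treated a larger class of weights.

\item Schuster and Varolin \cite{SV} studied the unit ball, where $F^\mu$ may be somewhat negative.

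\item Ma and Marinescu \cite{MM} proved exponential decay for high powers of a positive line bundle under bounded geometry. See \cite{ILMM} for a recent application.

\item The closest result is Theorem 1.1 of Berger, Dall'Ara and Son \cite{BDS}. Let $h$ be complete with Ricci curvature bounded from below. They prove \eqref{decay} for every $\gamma<\sqrt2\,b$, provided that
\begin{equation}\label{old}
\Box_{h,\mu}\ge b^2\qquad\text{and}\qquad \tr_{\omega_h}(i\partial\dbar\psi)+\tfrac18|\theta|_h^2\le B.
\end{equation}
They also show that the first condition holds if, for some $\sigma>\frac12$,
\begin{equation}\label{oldcurv}
F^\mu\ge\sigma b^2\omega_h+\frac{\sigma}{2\sigma-1}\,iT\circ\overline T ,
\end{equation}
where $iT\circ\overline T\ge0$ is a form quadratic in the torsion. For K\"ahler metrics, $F^\mu\ge\frac12b^2\omega_h$ is enough. They credit Lu and Seto with a similar result for polarized K\"ahler manifolds.
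\end{enumerate}

In the opposite direction, Christ \cite{C13} found obstructions to fast decay for non-analytic weights in the semiclassical regime. We know of no earlier determination of the best exponent in \eqref{decay}.

\subsection{Results}
We say that $(h,\mu)$ \emph{has gap $b>0$} if
\begin{equation}\label{gap}
b\,\|f-P_\mu f\|\le\|\dbar f\|\qquad\text{whenever $f$ and $\dbar f$ are square-integrable.}
\end{equation}
This follows from $\Box_{h,\mu}\ge b^2$. It is strictly weaker, since it allows harmonic $(0,1)$-forms.

\begin{thm}\label{main}
Let $(M,h)$ be a complete Hermitian manifold with $\Ric_g\ge-\kappa g$, and let $\mu=e^{-2\psi}\vol$. Assume that
\begin{enumerate}
\item[(i)] $(h,\mu)$ has gap $b$;
\item[(ii)] $\tr_{\omega_h}(i\partial\dbar\psi)+\epsilon|\theta|_h^2\le B$ for some $\epsilon>0$ and $B\ge0$.
\end{enumerate}
Then \eqref{decay} holds with $\gamma=\sqrt2\,b$ and $C=C(n,b,B,\epsilon,\kappa)$.

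Moreover, whatever the torsion of $h$, condition {\rm(i)} holds if
\begin{equation}\label{curv}
F^\mu\ge\tfrac12b^2\omega_h .
\end{equation}
\end{thm}

Thus the endpoint exponent is reached, and both conditions in \eqref{old} are relaxed, as is \eqref{oldcurv}. A version of \eqref{curv} with an auxiliary weight allows negative curvature forms.

\begin{cor}\label{neg}
Let $(M,h)$ be a complete K\"ahler manifold with Ricci curvature bounded from below. Suppose that $\omega_h=i\partial\dbar\eta_0$ with $|\dbar\eta_0|_h^2\le S$. If $-c\,\omega_h\le F^\mu\le B\omega_h$ with $0\le c<1/(2S)$, then \eqref{decay} holds with $\gamma=(1-2cS)/\sqrt{2S}$.
\end{cor}

This gives an extension of the kind asked for in \cite[\S1.4]{BDS}. For the ball with $\eta_0=-\frac12\log(1-|z|^2)$ we have $S=\frac12$, so every $c<1$ is allowed. The range quoted from \cite{SV} in \cite[\S1.1]{BDS} is $c<\frac12$.

Theorem \ref{main} cannot be improved by any factor that tends to zero with the distance.

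\begin{thm}\label{sharp}
Let $n\ge1$ and $b>0$. There exist a complete K\"ahler manifold of dimension $n$ with bounded sectional curvature, a measure with $F^\mu=\frac12b^2\omega_h$, a constant $c>0$, and points with $d(p_j,q_j)\to\infty$, such that
\[
|K_\mu(p_j,q_j)|\,e^{-\psi(p_j)-\psi(q_j)}\ge c\,\frac{e^{-\sqrt2\,b\,d(p_j,q_j)}}{\sqrt{\vol(p_j,1)\vol(q_j,1)}} .
\]
\end{thm}

This example satisfies \eqref{old} as well as the hypotheses of Theorem \ref{main}. It has long thin necks, so one may hope for a better exponent in flat space. The next theorem shows what happens there. Here $\omega_0=\frac i2\sum dz_j\wedge d\bar z_j$ is the Euclidean metric and $dV$ is Lebesgue measure.

\begin{thm}\label{flat}
Let $\Omega\subseteq\CC^n$ be a pseudoconvex domain and $d\mu=e^{-2\varphi}dV$, where $\varphi$ is smooth and $i\partial\dbar\varphi\ge\frac12b^2\omega_0$.
\begin{enumerate}
\item[(a)] With an absolute constant $C$, independent also of $n$,
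\[
|K_\mu(p,q)|\le C\sqrt{K_\mu(p,p)K_\mu(q,q)}\;e^{-\sqrt2\,b\,|p-q|}\qquad(p,q\in\Omega).
\]
\item[(b)] If $\Omega=\CC^n$ and $i\partial\dbar\varphi\le B\omega_0$, then \eqref{decay} holds with $C=C(n,b,B)$ and
\[
\gamma=\Big(2b^2+\frac{b^4}{32B}\Big)^{1/2}>\sqrt2\,b .
\]
\item[(c)] For every $\gamma>\sqrt2\,b$ there are $B<\infty$ and a weight $\varphi$ as in {\rm(b)} for which \eqref{decay} fails for all $C$.
\end{enumerate}
\end{thm}

The weights in (c) have $K_\mu(p,p)e^{-2\varphi(p)}$ bounded, so the exponent in (a) is optimal too.

\subsection{Plan of the paper and ingredients of the proofs}
After the preliminaries of Section \ref{s:prelim}, we prove the following inequality in Section \ref{s:L2}. It needs neither completeness nor any curvature bound.

\begin{thm}\label{L2}
Let $(M,h)$ be any Hermitian manifold, and assume that $(h,\mu)$ has gap $b$. If $E,E'\subseteq M$ are Borel sets at distance $\ell>0$, then
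\begin{equation}\label{cosh}
\|\one_EP_\mu\one_{E'}\|_{L^2(\mu)\to L^2(\mu)}\le\frac1{1+\cosh(\sqrt2\,b\,\ell)} .
\end{equation}
For each $n$, $b$ and $\ell$ the right-hand side is best possible, even among complete K\"ahler manifolds with $F^\mu=\frac12b^2\omega_h$.
\end{thm}

In place of the Agmon method of \cite{BDS}, we use finite propagation speed \cite{CGT} for a wave equation shifted by the gap. This idea is due to Friedman and Tillich \cite{FT}, who used it, after \cite{CGY}, to bound the first eigenvalue of a compact Riemannian manifold. Inequality \eqref{cosh} is a version of their bound for a projection of arbitrary rank.

Section \ref{s:point} passes to pointwise bounds through the mean value inequality of Li, Schoen and Tam, as in \cite{BDS}. Section \ref{s:gap} gives a criterion for the gap. The torsion disappears because a positive curvature form is itself a K\"ahler metric, a standard device in $L^2$ theory \cite{Dem}. The auxiliary weight comes from \cite{DF,BC}. Section \ref{s:proof} proves Theorem \ref{main} and Corollary \ref{neg}.

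Section \ref{s:collar} uses hyperbolic collars to prove Theorem \ref{sharp} and the optimality of \eqref{cosh}. Section \ref{s:flat} proves Theorem \ref{flat}. Part (b) combines the Combes--Thomas method \cite{CT} with a commutator estimate. Part (c) uses theta functions as magnetic Bloch functions, as in \cite{DN}. As in \cite{C13}, the obstruction to decay is a zero of an analytic function of the frequency.

\subsection{A remaining question}
Let $\gamma_*(B)$ be the supremum of the exponents that work for all weights on $\CC^n$ with $\frac12b^2\omega_0\le i\partial\dbar\varphi\le B\omega_0$. Theorem \ref{flat} shows that $\gamma_*(B)>\sqrt2\,b$, and that $\gamma_*(B)\to\sqrt2\,b$ as $B\to\infty$. We do not determine the rate of this convergence.

\section{Preliminaries}\label{s:prelim}

\subsection{Local Bergman kernels}
For an open set $U\ni p$, put
\[
K_U(p)=\sup\{|f(p)|^2: f\in A^2(U,\mu),\ \|f\|_{L^2(U,\mu)}\le1\}.
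\]
In particular $K_M(p)=K_\mu(p,p)$.

\begin{lem}\label{local}
If $U\ni p$ and $U'\ni q$ are open, then
\[
|K_\mu(p,q)|\le\|\one_UP_\mu\one_{U'}\|\sqrt{K_U(p)K_{U'}(q)} .
\]
\end{lem}

\begin{proof}
Let $k_p\in A^2(U,\mu)$ represent evaluation at $p$, and extend it by zero to $M$. Then $\|k_p\|^2=K_U(p)$. Also $\langle f,k_p\rangle=f(p)$ for $f\in A^2(M,\mu)$, so $P_\mu k_p=K_\mu(\cdot,p)$. Defining $k_q$ on $U'$ in the same way, we get $K_\mu(p,q)=\langle P_\mu k_q,k_p\rangle$.
\end{proof}

\subsection{The complex Laplacian}
We follow the conventions of \cite{BDS}. The operator $\dbar$ has its maximal domain, and $\dbar^*_{h,\mu}$ is its Hilbert space adjoint. The quadratic form of $\Box_{h,\mu}=\dbar\dbar^*_{h,\mu}+\dbar^*_{h,\mu}\dbar$ on $(0,1)$-forms is
\[
\mathcal E_{h,\mu}(u)=\|\dbar u\|^2+\|\dbar^*_{h,\mu}u\|^2 .
\]
For a real function $\rho$ we have $|\dbar\rho|_h^2=\frac12|d\rho|_g^2$. We use three standard facts; see \cite[\S2.2 and Corollary 5.3]{BDS}.

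\begin{enumerate}
\item[(F1)] If $h$ is complete, smooth compactly supported forms are a core for $\Box_{h,\mu}$ and for $\mathcal E_{h,\mu}$.
\item[(F2)] If $\Box_{h,\mu}\ge b^2$, then $(h,\mu)$ has gap $b$, and $P_\mu f=f-\dbar^*_{h,\mu}\Box_{h,\mu}^{-1}\dbar f$ for $f\in\dom\dbar$.
\item[(F3)] If $h$ is complete and K\"ahler and $F^\mu\ge\frac12b^2\omega_h$, then $\Box_{h,\mu}\ge b^2$.
\end{enumerate}

\section{The $L^2$ inequality}\label{s:L2}

Assume that $(h,\mu)$ has gap $b$, and set $m=\sqrt2\,b$. Let $D=\sqrt2\,\dbar$ act on functions, and let $L=D^*D$. This is a self-adjoint operator with kernel $A^2(M,\mu)$. By \eqref{gap}, its spectrum lies in $\{0\}\cup[m^2,\infty)$. Define the bounded self-adjoint operators
\[
C_t=\cos\big(t\sqrt{L-m^2}\big)\qquad(t\ge0).
\]
On $A^2(M,\mu)$, the operator $C_t$ is multiplication by $\cosh(mt)$. On the orthogonal complement it has norm at most $1$.

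\subsection{Finite propagation speed}

\begin{lem}\label{speed}
If $E,E'$ are Borel sets and $0\le t<d(E,E')$, then $\one_EC_t\one_{E'}=0$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(M)\subseteq\dom L$ and $u(t)=C_tf$. By the spectral theorem, $u$ is continuous with values in $\dom L$, of class $C^1$ with values in $\dom D$, and of class $C^2$ with values in $L^2$. It solves
\[
u''=(m^2-L)u,\qquad u(0)=f,\qquad u'(0)=0 .
\]
Fix $R,a>0$, let $\rho=\min\{R,d(\cdot,\operatorname{supp}f)\}$, and put
\[
\mathcal N(t)=\int_Me^{2a\rho}\big(|u'|^2+|Du|_h^2+m^2|u|^2\big)\,d\mu .
\]
The function $\rho$ is bounded and $1$-Lipschitz. Hence $e^{2a\rho}u'\in\dom D$ and
\[
|D(e^{2a\rho}u')-e^{2a\rho}Du'|_h\le2a\,e^{2a\rho}|u'| .
\]
Using $\langle e^{2a\rho}u',Lu\rangle=\langle D(e^{2a\rho}u'),Du\rangle$, we find
\[
\mathcal N'=4m^2\Re\langle e^{2a\rho}u',u\rangle+2\Re\langle e^{2a\rho}Du'-D(e^{2a\rho}u'),Du\rangle\le2(m+a)\,\mathcal N .
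\]
It follows that
\[
m^2\int_{\{\rho=R\}}|u(t)|^2d\mu\le e^{2mt+2a(t-R)}\,\mathcal N(0).
\]
Since $\mathcal N(0)$ does not depend on $a$, letting $a\to\infty$ shows that $u(t)=0$ on $\{\rho=R\}$ for $t<R$. So $C_tf$ vanishes at distance greater than $t$ from $\operatorname{supp}f$.

Finally, an $L^2$ function that vanishes off $E'$ is a limit of test functions supported in any prescribed open neighborhood of $E'$. The lemma follows.
\end{proof}

\subsection{Proof of inequality \eqref{cosh}}
Let $t<\ell$. The operator $C_t-(1+\cosh mt)P_\mu$ equals $-1$ on $A^2(M,\mu)$ and equals $C_t$ on the orthogonal complement. So its norm is at most $1$. By Lemma \ref{speed},
\[
(1+\cosh mt)\,\|\one_EP_\mu\one_{E'}\|=\big\|\one_E\big(C_t-(1+\cosh mt)P_\mu\big)\one_{E'}\big\|\le1 .
\]
Now let $t\uparrow\ell$. \qed

\section{Passing to pointwise bounds}\label{s:point}

We combine \eqref{cosh} with Lemma \ref{local}, using $\|P_\mu\|\le1$ when $d(U,U')=0$. This gives a pointwise estimate under the sole assumption of a gap.

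\begin{prop}\label{pointwise}
If $(h,\mu)$ has gap $b$, and $U\ni p$ and $U'\ni q$ are open, then
\[
|K_\mu(p,q)|\le2\sqrt{K_U(p)K_{U'}(q)}\;e^{-\sqrt2\,b\,d(U,U')} .
\]
\end{prop}

The other hypotheses of Theorem \ref{main} serve only to bound $K_U(p)$. We use the mean value inequality of Li--Schoen \cite{LS} and Li--Tam \cite{LT}, in the form of \cite[Theorem 4.1]{BDS}. Let $g$ be complete with $\Ric_g\ge-\kappa g$, and let $s>0$ and $\lambda\ge0$. If $v\ge0$ is smooth and $\Delta_gv\ge-\lambda v$ on $B(p,3)$, then
\begin{equation}\label{LST}
v(p)^s\le\frac{C(n,s,\lambda,\kappa)}{\vol(p,1)}\int_{B(p,1)}v^s\,d\!\vol .
\end{equation}

\begin{lem}\label{mean}
Let $h$ be complete with $\Ric_g\ge-\kappa g$, and assume {\rm(ii)} of Theorem \ref{main}. Then every holomorphic function $f$ on $B(p,3)$ satisfies
\[
|f(p)|^2e^{-2\psi(p)}\le\frac{C(n,B,\epsilon,\kappa)}{\vol(p,1)}\int_{B(p,1)}|f|^2d\mu .
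\]
\end{lem}

\begin{proof}
We start with the computation of \cite[Lemma 4.3]{BDS}. Let $v=|f|^2e^{-2\psi}$ and $\xi=\partial f-2f\partial\psi$. Then
\[
\tr_{\omega_h}(i\partial\dbar v)=|\xi|_h^2e^{-2\psi}-2v\tr_{\omega_h}(i\partial\dbar\psi),
\qquad
|\langle dv,\theta\rangle_h|\le2|\xi|_h^2e^{-2\psi}+\tfrac12v|\theta|_h^2 .
\]
Since $\Delta_gv=2\tr_{\omega_h}(i\partial\dbar v)+\langle dv,\theta\rangle_h$ by \cite[Proposition 4.2]{BDS}, we obtain
\[
\Delta_gv\ge-4\big(\tr_{\omega_h}(i\partial\dbar\psi)+\tfrac18|\theta|_h^2\big)v .
\]
Now choose an integer $N\ge1/(8\epsilon)$, and apply this inequality to $f^N$ and $N\psi$. It gives
\[
\Delta_gv^N\ge-4N\big(\tr_{\omega_h}(i\partial\dbar\psi)+\tfrac1{8N}|\theta|_h^2\big)v^N\ge-4NB\,v^N .
\]
The lemma follows from \eqref{LST} for $v^N$, with $s=1/N$.
\end{proof}

\section{A criterion for the gap without torsion}\label{s:gap}

\begin{prop}\label{criterion}
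Let $(M,h)$ be a complete Hermitian manifold and $\lambda\ge b>0$. Suppose that a smooth real function $\eta$ satisfies
\[
2F^\mu+i\partial\dbar\eta\ge\lambda^2\omega_h\qquad\text{and}\qquad|\dbar\eta|_h\le2(\lambda-b).
\]
Then $(h,\mu)$ has gap $b$.
\end{prop}

\begin{proof}
The closed form $2F^\mu+i\partial\dbar\eta$ is the fundamental form of a K\"ahler metric $\tilde h\ge\lambda^2h$, which is complete. The measure $\tilde\mu=e^{-\eta}\mu$ has $F^{\tilde\mu}=\frac12\omega_{\tilde h}$, so $\Box_{\tilde h,\tilde\mu}\ge1$ by (F3).

Let $u$ be a smooth compactly supported $(0,1)$-form. Then
\[
\dbar(e^{\eta/2}u)=e^{\eta/2}\big(\dbar u+\tfrac12\dbar\eta\wedge u\big),\qquad
\dbar^*_{\tilde h,\tilde\mu}(e^{\eta/2}u)=e^{\eta/2}\big(\dbar^*_{\tilde h,\mu}u+\tfrac12\langle u,\dbar\eta\rangle_{\tilde h}\big).
\]
We also have
\[
|\dbar\eta\wedge u|_{\tilde h}^2+|\langle u,\dbar\eta\rangle_{\tilde h}|^2=|\dbar\eta|_{\tilde h}^2|u|_{\tilde h}^2,\qquad|\dbar\eta|_{\tilde h}\le2(1-b/\lambda).
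\]
Minkowski's inequality therefore gives
\[
\|u\|_{\tilde h,\mu}\le\mathcal E_{\tilde h,\tilde\mu}(e^{\eta/2}u)^{1/2}\le\mathcal E_{\tilde h,\mu}(u)^{1/2}+(1-b/\lambda)\|u\|_{\tilde h,\mu}.
\]
By (F1), $\Box_{\tilde h,\mu}\ge(b/\lambda)^2$. The projection $P_\mu$ does not depend on the metric, so (F2) yields
\[
b\,\|f-P_\mu f\|\le\lambda\|\dbar f\|_{\tilde h,\mu}\le\|\dbar f\|_{h,\mu}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{neg}}\label{s:proof}

Take $U=B(p,3)$ and $U'=B(q,3)$, so that $d(U,U')\ge d(p,q)-6$. Lemma \ref{mean} gives $K_U(p)\le Ce^{2\psi(p)}/\vol(p,1)$, and likewise at $q$. Proposition \ref{pointwise} then gives \eqref{decay} with $\gamma=\sqrt2\,b$. The last assertion of Theorem \ref{main} is Proposition \ref{criterion} with $\eta=0$ and $\lambda=b$.

In Corollary \ref{neg} we have $\theta=0$, and $i\partial\dbar\psi=F^\mu-\frac12\Theta_h$ is bounded above by a multiple of $\omega_h$. So (ii) holds. Proposition \ref{criterion} applies with
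\[
\eta=(2c+1/S)\,\eta_0,\qquad\lambda=\frac1{\sqrt S},\qquad b=\frac{1-2cS}{2\sqrt S}.
\]
Theorem \ref{main} now gives the stated exponent. \qed

\section{Extremal examples: hyperbolic collars}\label{s:collar}

We construct the examples for $n=1$ and $\sqrt2\,b=1$. Other values of $b$ follow by multiplying $h$ by a constant. For $n>1$, take the product with $(\CC^{n-1},\omega_0,e^{-b^2|w|^2/2}dV)$. The Bergman projection of the product is the tensor product of the two projections. So the points $(p_j,0)$, $(q_j,0)$ and the sets $E\times\CC^{n-1}$, $E'\times\CC^{n-1}$ have the required properties.

\subsection{Surfaces of revolution}
Let $M=\CC/2\pi i\ZZ$, with coordinate $\zeta=s+iy$. For a smooth function $A(s)>0$, put
\[
g=A^2|d\zeta|^2=dr^2+A^2dy^2,\qquad d\mu=e^{-2\varphi(s)}ds\,dy,\qquad\varphi_{ss}=\tfrac12A^2 ,
\]
where $dr=A\,ds$. We regard functions of $s$ also as functions of $r$. Then $F^\mu=\frac14\omega_h=\frac12b^2\omega_h$, the Gauss curvature is $-A_{rr}/A$, and $e^{-2\psi}=e^{-2\varphi}/A^2$. The function $\alpha=2\varphi_s$ satisfies $\alpha_r=A$.

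In our examples $r\to\pm\infty$ and $\alpha\to\pm\infty$ as $s\to\pm\infty$. So $g$ is complete, and by Laurent expansion the functions $e^{k\zeta}$, $k\in\ZZ$, form an orthogonal basis of $A^2(M,\mu)$. Put $w_k=e^{2ks-2\varphi}$. This function is log-concave in $s$, with $(\log w_k)_s=2k-\alpha$.

Suppose that, for some $r_0\in\RR$, $k\in\ZZ$ and $R,\delta>0$,
\begin{equation}\label{collar}
A=\delta\cosh(r-r_0)\quad\text{for }|r-r_0|\le R,\qquad\alpha(r_0)=2k .
\end{equation}
On this collar $\alpha-2k=\delta\sinh(r-r_0)$. Hence $w_k=c_0\delta/\cosh(r-r_0)$ there, for some $c_0>0$. Comparing $\log w_k$ with its tangent lines at the two ends of the collar, we get
\begin{equation}\label{masses}
\int_{|r-r_0|\le R}w_k\,ds=2c_0\tanh R,\qquad\int_{\pm(r-r_0)\ge R}w_k\,ds\le\frac{c_0}{\sinh R\cosh R}.
\end{equation}
Adding the three pieces gives
\begin{equation}\label{norm}
\|e^{k\zeta}\|^2\le4\pi c_0\coth R .
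\end{equation}

\subsection{The constant in Theorem \ref{L2}}
Take $A$ and $\varphi$ even, with $A$ constant for large $|s|$. Require \eqref{collar} with $r_0=0$, $k=0$, $\delta=1$ and $R=\ell/2$. The sets $E=\{r\ge R\}$ and $E'=\{r\le-R\}$ are at distance $\ell$. By rotation invariance, $P_\mu\one_{E'}$ is the constant $\mu(E')/\mu(M)$. Thus
\[
\|\one_EP_\mu\one_{E'}\|\ge\mu(E)/\mu(M).
\]
Keep the collar fixed, and let $A\to0$ outside it, boundedly and pointwise in $s$. There $\log w_0$ converges from below to its tangent lines at the ends of the collar. By dominated convergence, the inequalities in \eqref{masses} become equalities in the limit. Therefore
\[
\frac{\mu(E)}{\mu(M)}\longrightarrow\frac{1}{2\coth R\,\sinh R\cosh R}=\frac1{2\cosh^2R}=\frac1{1+\cosh\ell}.
\]
This completes the proof of Theorem \ref{L2}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Fix a smooth function $\chi\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given centers with $r_1>2$ and $r_{j+1}>r_j+2j+3$, define
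\[
A(r)=1+\sum_{j\ge1}\chi(|r-r_j|-j)\Big(\frac{\cosh(r-r_j)}{\cosh j}-1\Big),\qquad\alpha(r)=\int_0^rA .
\]
The summands have disjoint supports. We have $0<A\le e$, so $s$ ranges over all of $\RR$. On the collars $|r-r_j|\le j$ we have $A_{rr}/A=1$. Outside them, $A\ge1$ and $A_{rr}$ is uniformly bounded. Hence the curvature is bounded.

Once $r_1,\dots,r_{j-1}$ are fixed, $\alpha(r_j)$ is an affine function of $r_j$ with slope one. So we can choose the centers inductively in such a way that $\alpha(r_j)=2k_j$ with $k_j\in\ZZ$. Then \eqref{collar} holds at $r_j$, with $R=j$ and $\delta=1/\cosh j$.

Let $p_j$ and $q_j$ be the points with $r=r_j\pm j$ and $y=0$. Then $d(p_j,q_j)=2j$. At both points $A=1$ and $w_{k_j}=c_0/\cosh^2j$. Every term of the series
\[
K_\mu(p_j,q_j)=\sum_{k\in\ZZ}\frac{e^{k(s(p_j)+s(q_j))}}{\|e^{k\zeta}\|^2}
\]
is positive. Keeping only the term $k=k_j$ and using \eqref{norm}, we obtain
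\[
K_\mu(p_j,q_j)\,e^{-\psi(p_j)-\psi(q_j)}\ge\frac{\tanh j}{4\pi\cosh^2j}\ge\frac{\tanh1}{4\pi}\,e^{-d(p_j,q_j)} .
\]
Finally, $e^{-1}\le A\le e$ within distance $1$ of $p_j$ and $q_j$. So balls of any fixed radius about these points have volume bounded below, uniformly in $j$. \qed

\section{Weights on $\CC^n$: proof of Theorem \ref{flat}}\label{s:flat}

In parts (a) and (b) we dilate so that $\sqrt2\,b=1$. The hypothesis then reads $(8\varphi_{j\bar k})\ge I$. After a unitary change of coordinates, we may assume that $p-q=(|p-q|,0,\dots,0)$.

\subsection{Proof of (a)}
We use H\"ormander's theorem \cite{Hor} in the following form. Let $\phi-c|z|^2$ be plurisubharmonic on $\Omega$, with $c>0$, and let $\sum u_jd\bar z_j$ be $\dbar$-closed with coefficients in $L^2(e^{-\phi})$. Then this form equals $\dbar v$ for some $v$ with
\[
c\int_\Omega|v|^2e^{-\phi}dV\le\int_\Omega\sum_j|u_j|^2e^{-\phi}dV .
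\]
With $\phi=2\varphi$ and $c=\frac14$, this gives the gap $b$ on $\Omega$.

Let $U=\Omega\cap\{|z_1-p_1|<4\}$, and define $U'$ in the same way from $q$. Then $d(U,U')\ge|p-q|-8$. By Proposition \ref{pointwise} and symmetry, it suffices to prove that $K_U(p)\le16K_\mu(p,p)$. We may assume that $p_1=0$.

Let $f\in A^2(U,\mu)$. Choose a smooth function $0\le\chi(z_1)\le1$, compactly supported in $|z_1|<4$, with $\chi=1$ for $|z_1|\le2$ and $|\chi_{\bar z_1}|\le\frac12$. Put
\[
\tau=\log\frac{|z_1|^2}{16+|z_1|^2}\le0 .
\]
H\"ormander's theorem applies to $\phi=2\varphi+\tau$ with $c=\frac14-\frac1{16}$. Moreover $e^{-\tau}\le5$ on the support of $\dbar\chi$. We obtain a solution of $\dbar v=f\dbar\chi$ with
\[
\|v\|^2\le\int_\Omega|v|^2e^{-\tau}d\mu\le\tfrac{20}3\|f\|^2 .
\]
Near $p$, the function $v$ is holomorphic and $|v|^2/|z_1|^2$ is integrable, so $v(p)=0$. Thus $\chi f-v$ belongs to $A^2(\Omega,\mu)$, takes the value $f(p)$ at $p$, and has norm at most $4\|f\|$. \qed

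\subsection{Proof of (b)}
Let $D_j=2\partial_{\bar z_j}$, and let $D_j^*=-2\partial_{z_j}+4\varphi_{z_j}$ be its formal adjoint in $L^2(\mu)$. The Hermitian matrix $\Phi_{jk}=[D_j,D_k^*]=8\varphi_{k\bar j}$ satisfies $I\le\Phi\le\beta I$, where $\beta=2B/b^2\ge1$. We identify $(0,1)$-forms with $\CC^n$-valued functions by means of the orthonormal frame $d\bar z_j/\sqrt2$. Then $D=\sqrt2\,\dbar=(D_1,\dots,D_n)$ on functions, and
\[
H:=2\Box_{h,\mu}=L+\Phi,\qquad L=\sum_kD_k^*D_k .
\]
Here $L$ and the $D_k$ act on each component separately.

Put $x=\Re z_1$, $X=D_1-D_1^*$ and $W=\Phi-I$. The operator $X$ is skew-symmetric, and $0\le W\le\beta I$. For $a\in\CC$, on smooth compactly supported forms,
\[
H_a:=e^{ax}He^{-ax}=L+W+aX+1-a^2 .
\]
Set $\delta=1/(32\beta)$. In our normalization, the exponent to be proved is $\gamma=\sqrt{1+\delta}$.

\begin{lem}\label{apriori}
If $|\Re a|\le\gamma$ and $v\in C_c^\infty(\CC^n,\CC^n)$, then $\|H_av\|\ge\delta\|v\|$.
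\end{lem}

\begin{proof}
Conjugation by the unitary operator $e^{itx}$, $t\in\RR$, changes $a$ into $a+it$. So we may take $a$ real. Suppose that $\|v\|=1$ and $\|H_av\|\le\delta$, and write $\|Dv\|^2=\sum_k\|D_kv\|^2$. Taking the real part of $\langle H_av,v\rangle$ gives
\[
0\le\|Dv\|^2+\langle Wv,v\rangle\le\delta+a^2-1\le2\delta .
\]
Consequently
\[
|a|\ge\tfrac{31}{32},\qquad\sqrt\beta\,\|Dv\|\le\tfrac14,\qquad\|Wv\|\le\tfrac14 .
\]
Let $Y=\|D_1^*v\|$. Then $Y^2=\|D_1v\|^2+\int\Phi_{11}|v|^2d\mu\ge1$, and so
\begin{equation}\label{Xlower}
\|Xv\|\ge Y-\tfrac14\ge\tfrac34Y\ge\tfrac34 .
\end{equation}

Next, $[L,D_1]=-\sum_k\Phi_{1k}D_k$ and $[L,X]=[L,D_1]+[L,D_1]^*$. It follows that
\[
\Re\langle Lv,Xv\rangle=\tfrac12\langle[L,X]v,v\rangle=-\Re\sum_k\langle\Phi_{1k}D_kv,v\rangle .
\]
Since $\sum_k|\Phi_{1k}|^2=(\Phi^2)_{11}\le\beta\Phi_{11}$, the modulus of this quantity is at most
\[
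\sqrt\beta\,\|Dv\|\,Y\le\tfrac14Y\le\tfrac13\|Xv\| .
\]
Now take the real part of $\langle H_av,Xv\rangle$, and use $\Re\langle v,Xv\rangle=0$. We obtain
\[
\tfrac{31}{32}\|Xv\|^2\le\big(\tfrac1{32}+\tfrac14+\tfrac13\big)\|Xv\| .
\]
So $\|Xv\|\le\frac{59}{93}<\frac34$, which contradicts \eqref{Xlower}.
\end{proof}

We have $\|Xv\|^2\le4\langle Hv,v\rangle+2\beta\|v\|^2$, so $X$ is $H$-bounded with relative bound zero. Thus $H_a=H+aX-a^2$ is a holomorphic family of closed operators with domain $\dom H$. By (F1), Lemma \ref{apriori} extends to this domain.

Consider the set of points of the strip $|\Re a|\le\gamma$ at which $H_a$ is invertible. It contains $0$ and is relatively open. It is also closed, by the uniform lower bound of the lemma. Hence $\|H_a^{-1}\|\le1/\delta$ on the whole strip. For compactly supported $u,u'\in L^2$, the identity
\[
\langle H^{-1}u,u'\rangle=\langle H_a^{-1}e^{ax}u,e^{-\bar ax}u'\rangle
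\]
holds for imaginary $a$. By analytic continuation it holds on the strip. Taking $a=\gamma$ gives
\begin{equation}\label{CT}
|\langle H^{-1}u,u'\rangle|\le\delta^{-1}\|e^{\gamma x}u\|\,\|e^{-\gamma x}u'\| .
\end{equation}

Let $\chi_q=(9-|z-q|^2)_+^2$. Let $k_q$ represent evaluation at $q$ in $A^2(B(q,3),\chi_q\mu)$, and put $f_q=\chi_qk_q$, extended by zero. As in Lemma \ref{local}, $P_\mu f_q=K_\mu(\cdot,q)$. Lemma \ref{mean} gives
\[
\int|k_q|^2\chi_q\,d\mu\le Ce^{2\varphi(q)} .
\]
We have $|\nabla\chi_q|^2\le144\chi_q$. Approximating $\chi_q$ by $(9-\varepsilon-|z-q|^2)_+^2$, we see that $f_q\in\dom D$, that $Df_q=k_qD\chi_q$, and that $\|f_q\|+\|Df_q\|\le Ce^{\varphi(q)}$. Define $f_p$ in the same way.

The identity $K_\mu(p,q)=\langle P_\mu f_q,f_p\rangle$ settles the case $|p-q|\le6$. If $|p-q|>6$, the supports of $f_p$ and $f_q$ are disjoint. Then (F2) and \eqref{CT} give
\[
|K_\mu(p,q)|=|\langle H^{-1}Df_q,Df_p\rangle|\le Ce^{\varphi(p)+\varphi(q)}e^{-\gamma|p-q|}.
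\]
This proves (b). \qed

\subsection{Proof of (c)}
Taking products as in Section \ref{s:collar}, we may assume that $n=1$. The curvature condition then says that $\Delta\varphi$ is bounded and $\Delta\varphi\ge b^2$. By dilation, only the ratio $\sigma=\gamma/(\sqrt2\,b)>1$ matters. We fix $\sigma$ and take $b^2=2\pi\varepsilon$, with $\varepsilon>0$ small. Thus $\gamma=\sigma\sqrt{4\pi\varepsilon}$.

\smallskip
\emph{Step 1: the weight.} Write $z=x+iy$, $\Gamma=\ZZ+i\ZZ$ and $Q=[-\frac12,\frac12]^2$. Let $\vartheta$ be the odd Jacobi theta function of $\Gamma$. It is entire, it has simple zeros exactly on $\Gamma$, and
\[
\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+i)=-e^{\pi-2\pi iz}\vartheta(z),\qquad\overline{\vartheta(\bar z)}=\vartheta(z).
\]
The function $G=\log|\vartheta|-\pi y^2$ is $\Gamma$-periodic, and $G-\log|z|$ is bounded on $Q$. It satisfies $\Delta G=2\pi\big(\sum_{\nu\in\Gamma}\delta_\nu-1\big)$. Let $G_r$ be the convolution of $G$ with a nonnegative radial mollifier of radius $r<1$, and put
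\[
\varphi=\pi y^2+(1-\varepsilon)G_r .
\]
Then $\Delta\varphi$ is smooth and periodic, and $\Delta\varphi\ge2\pi\varepsilon=b^2$. The function $w=|\vartheta|^2e^{-2\varphi}=e^{2G-2(1-\varepsilon)G_r}$ is periodic as well.

For real $t$, define
\[
f_t(z)=e^{tz}\,\vartheta\Big(z+\frac t{2\pi}\Big),\qquad g_t=\frac{f_t}{\vartheta},\qquad Z(t)=\int_Qf_t\overline{f_{-t}}\,d\mu=\int_Qg_t\overline{g_{-t}}\,w\,dV .
\]
The transformation rules give $g_t(z+\nu)=e^{t\Re\nu}g_t(z)$ for $\nu\in\Gamma$. The function $Z$ is continuous, and it is real by the symmetry $z\mapsto\bar z$. Clearly $Z(0)>0$.

\smallskip
\emph{Step 2: for suitable $\varepsilon$ and $r$, the function $Z$ has a zero $t_0\in(0,\gamma)$.} Since $G+\frac\pi2|z|^2$ is subharmonic, $G_r\ge G-\frac\pi2r^2$. Hence $w\le C|z|^{2\varepsilon}$ on $Q$, uniformly in $r$. Also $|g_{\pm\gamma}|\le C/|z|$ on $Q$. By dominated convergence,
\[
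\lim_{r\to0}Z(\gamma)=\int_Qg_\gamma\overline{g_{-\gamma}}\,e^{2\varepsilon G}dV .
\]
Put $\tau=\gamma/2\pi$, so that $\tau^2=\sigma^2\varepsilon/\pi$. Taylor expansion in $\tau$ gives, uniformly on $Q$,
\[
g_{\pm\gamma}=1\pm\frac\tau z+O\Big(\tau+\frac{\tau^2}{|z|}\Big),\qquad
g_\gamma\overline{g_{-\gamma}}=1-\frac{\tau^2}{|z|^2}+O\Big(\frac\tau{|z|}+\frac{\tau^3}{|z|^2}\Big).
\]
Moreover $e^{2\varepsilon G}=|z|^{2\varepsilon}(1+O(\varepsilon))$ on $Q$, and $\int_Q|z|^{2\varepsilon-2}dV=\pi/\varepsilon+O(1)$. The limit above therefore equals
\[
1-\sigma^2+O(\sqrt\varepsilon).
\]
Fix $\varepsilon$ so small that this is negative, and then fix $r$ so small that $Z(\gamma)<0$. The intermediate value theorem provides $t_0$.

\smallskip
\emph{Step 3: decay at rate $\gamma$ is impossible.} Suppose that \eqref{decay} holds. Fix $q\in\CC$, and write $k=K_\mu(\cdot,q)$ and $f=f_{t_0}$. Then $|k|e^{-\varphi}\le C_qe^{-\gamma|z|}$. Also $|f|e^{-\varphi}\le Ce^{t_0x}$, because $|f|e^{-\varphi-t_0x}$ is continuous and periodic.

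We first check that $k$ reproduces $f$. For $0<\rho<1$, put $a=\frac\pi2(1-\rho^2)$ and $f^\rho(z)=f(\rho z)e^{-az^2}$. Since $\varphi=\pi y^2+O(1)$, we have
\[
|f^\rho|e^{-\varphi}\le Ce^{t_0|x|}e^{-a|z|^2},
\]
with $C$ independent of $\rho$. So $f^\rho\in A^2(\CC,\mu)$ and $f^\rho(q)=\int f^\rho\bar k\,d\mu$. Since $t_0<\gamma$, dominated convergence as $\rho\to1$ gives
\begin{equation}\label{repro}
f(q)=\int_\CC f\,\bar k\,d\mu .
\end{equation}

Now consider the series
\[
\Sigma(z)=\sum_{\nu\in\Gamma}e^{t_0\Re\nu}\,\frac{\vartheta(z)}{\vartheta(z+\nu)}\,k(z+\nu).
\]
Each term is entire. The periodicity of $w$ gives $|\vartheta(z)/\vartheta(z+\nu)|=e^{\varphi(z)-\varphi(z+\nu)}$, so the series converges locally uniformly. By construction, $\Sigma/\vartheta$ transforms under $\Gamma$ in the same way as $g_{-t_0}$. Hence $\Sigma/f_{-t_0}$ is an elliptic function with at most one pole per cell, and that pole is simple. It must therefore be a constant $c$.

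Splitting the integral in \eqref{repro} over the translates of $Q$, we find
\[
f(q)=\int_Qf\,\overline\Sigma\,d\mu=\bar c\,Z(t_0)=0 .
\]
Since $q$ was arbitrary, $f_{t_0}\equiv0$. This is a contradiction. \qed

\end{document}
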